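\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Short proofs of the threshold theorems for Latin boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luria and Simkin determined when a random 0-1 array supports a Latin box in two cases. For $(1-\eps)n\times n\times n$ arrays they showed that the threshold is $\log n/n$, and counted the Latin boxes above it. For $n\times n\times(1+\eps)n$ arrays they found the sharp threshold and the hitting time.

We give short proofs of all of these statements. In the first case, an elementary inequality on the cuts of a regular graph removes the need for pseudorandomness. In the second, K\"onig's edge-coloring theorem takes the place of the differential equation method.
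\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A \emph{line} of a three-dimensional array consists of all positions with two prescribed coordinates. Luria and Simkin \cite{LS} introduced the following generalization of Latin squares.

\begin{definition}
For $m\le n\le k$, a \emph{Latin box} is an $m\times n\times k$ 0-1 array with $mn$ ones, no two of which share a line. An array $M$ \emph{supports} a Latin box if $M$ has a $1$ wherever the box does.
\end{definition}

Latin boxes with $k=n$ are Latin rectangles, that is, sequences of $m$ disjoint perfect matchings of $K_{n,n}$. Those with $m=n$ are proper edge-colorings of $K_{n,n}$ with $k$ colors. We write $M\sim\cM(m,n,k;p)$ for the random $m\times n\times k$ 0-1 array whose entries are independent and equal to $1$ with probability $p$.

\begin{definition}
A function $p_0(n)$ is a \emph{threshold} for an increasing property if the probability that $M$ has the property tends to $0$ for $p=o(p_0)$ and to $1$ for $p=\omega(p_0)$. It is \emph{sharp} if, for each fixed $\eta>0$, these limits already hold for $p<(1-\eta)p_0$ and $p>(1+\eta)p_0$, respectively.
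\end{definition}

The purpose of this paper is to give simpler proofs of the two main theorems of \cite{LS}. The first concerns Latin rectangles.

\begin{thm}[{\cite[Theorem 1.5]{LS}}]\label{thm:rect}
Fix $0<\eps<1$ and let $M\sim\cM((1-\eps)n,n,n;p)$. Then $\log n/n$ is a threshold for $M$ to support a Latin box. For $p=\omega(\log n/n)$, the number of Latin boxes supported by $M$ is, with high probability,
\[
\left((1\pm o(1))\left(\frac1\eps\right)^{\eps/(1-\eps)}\frac{np}{e^2}\right)^{(1-\eps)n^2}.
\]
\end{thm}

The proof is in Section \ref{sec:rect}. We keep the algorithm of \cite{LS}, which chooses the perfect matchings one after another. Most of the work there goes into showing that the graph of unused edges stays pseudorandom, and that random subgraphs of pseudorandom graphs have many perfect matchings. We show instead that the required number of matchings is available in a random subgraph of \emph{every} dense regular bipartite graph (Lemma \ref{lem:matchings}), so nothing has to be maintained. The proof of this is one union bound, with no cases.

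Lemma \ref{lem:matchings} is a counting version of a theorem of Goel, Kapralov and Khanna \cite{GKK}, which \cite{LS} quotes and we do not need. The idea of comparing Hall-type conditions with cuts is theirs. They control the number of cuts by decomposing the graph into highly connected pieces and applying Karger's bounds, and Glebov, Luria and Simkin \cite{GLS} do so with a structure theorem. We use the inequality of Lemma \ref{lem:cuts} instead. For minimum degree above $n/2$, Ferber, Krivelevich and Sudakov \cite{FKS} proved a closely related result on regular factors.

The second theorem concerns edge-colorings.

\begin{thm}[{\cite[Theorem 1.6]{LS}}]\label{thm:box}
Fix $\eps>0$ and let $M\sim\cM(n,n,(1+\eps)n;p)$. Then $\frac{2\log n}{(1+\eps)n}$ is a sharp threshold for $M$ to support a Latin box.
\end{thm}

In Section \ref{sec:box} we prove this in its stronger hitting time form (Theorem \ref{thm:hit}). The plan comes from \cite{LS}: treat the edges with few available colors separately, color almost everything else with $n$ colors, and finish greedily with the other $\eps n$. The hard step is the middle one, for which \cite[Appendix A]{LS} tracks the degrees and codegrees of a random greedy triangle packing by the differential equation method. We assign one color at a time using K\"onig's theorem, and the analysis reduces to a telescoping product and Markov's inequality. The first step also becomes a single greedy pass, and no partial colorings have to be merged.

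Since \cite{LS} appeared, Keevash \cite{Kee} and Jain and Pham \cite{JP}, following \cite{SSS,KKKMO}, have shown that $\log n/n$ is the threshold for Latin squares themselves. This supersedes the result of \cite{LS} on Latin squares at constant $p$, which we do not revisit, and it implies the order of magnitude of both thresholds above. Those proofs are considerably harder, rely on the fractional expectation-threshold theorem \cite{FKNP}, and do not give the count, the sharp constant or the hitting time. For these three we know of no earlier proofs besides those of \cite{LS}.

\subsection{Notation and tools}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and w.h.p.\ means with probability tending to $1$. We take $n$ to be large and ignore the rounding of $\eps n$. For a graph $G$, the random subgraph $G(p)$ keeps each edge independently with probability $p$, and $E_G(X,Y)$ is the number of edges between $X$ and $Y$.

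Apart from the max-flow min-cut theorem and the inequalities of Markov, Chebyshev and Jensen, we use only the following classical results.
\begin{itemize}
\item (Chernoff) If $Z$ is binomial with mean $\mu$ and $0<\delta<1$, then $\Pr[Z<(1-\delta)\mu]\le\exp(-\delta^2\mu/2)$ and $\Pr[Z>2\mu]\le\exp(-\mu/3)$.
\item (K\"onig) If $K$ is a positive integer, the edges of a bipartite graph of maximum degree at most $K$ can be partitioned into $K$ matchings, some possibly empty.
\item (Egorychev \cite{Ego}, Falikman \cite{Fal}) A nonnegative $n\times n$ matrix whose row and column sums all equal $\lambda$ has permanent at least $\lambda^n n!/n^n\ge(\lambda/e)^n$.
\item (Br\'egman \cite{Bre}) A $d$-regular bipartite graph on $2n$ vertices has at most $(d!)^{n/d}$ perfect matchings.
\end{itemize}

As in \cite{LS}, a \emph{shaft} is a line of the form $(i,j,\cdot)$, and it is \emph{empty} if all its entries are $0$. A Latin box has a $1$ in each shaft. If $m,k=\Theta(n)$ and $M\sim\cM(m,n,k;p)$, then the probability that $M$ has no empty shaft is
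\begin{equation}\label{eq:shaft}
\bigl(1-(1-p)^k\bigr)^{mn}\longrightarrow
\begin{cases}
0&\text{if } kp-2\log n\to-\infty,\\
1&\text{if } kp-2\log n\to+\infty.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm:rect}}\label{sec:rect}

By \eqref{eq:shaft}, if $p=o(\log n/n)$ then w.h.p.\ $M$ supports no Latin box. The rest of the theorem comes from the following lemma.

\begin{lem}\label{lem:matchings}
Let $G$ be a $d$-regular bipartite graph on $2n$ vertices, let $0<\delta<1$, and suppose that
\[
\frac{16\,n\log(2n)}{\delta^2d^2}\le p\le1.
\]
Then, with probability at least $1-n^{-2}$, the graph $G(p)$ has at least $((1-\delta)dp/e)^n$ perfect matchings.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $m=(1-\eps)n$ and $p\ge17\log n/(\eps^2n)$. For $i\in[m]$ put
\[
\delta=\sqrt{\frac{16\log(2n)}{\eps^2np}}<1,\qquad d_i=n-i+1\ge\eps n,\qquad a_i=\left(\frac{(1-\delta)d_ip}{e}\right)^n.
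\]
We choose $m$ disjoint perfect matchings of $K_{n,n}$ in turn. At step $i$ the unused edges form a $d_i$-regular graph $G_i$. Let $H_i$ consist of the edges $uv$ of $G_i$ with $M(i,u,v)=1$. If $H_i$ has fewer than $a_i$ perfect matchings, the algorithm fails. Otherwise it picks one of them uniformly at random. A successful run outputs a Latin box supported by $M$.

The entries $M(i,\cdot,\cdot)$ play no part before step $i$. Hence, given the earlier steps, $H_i$ is distributed as $G_i(p)$, and by Lemma \ref{lem:matchings} the algorithm fails with probability at most $m/n^2\le1/n$. By Markov's inequality, with probability at least $1-2/n$ the array $M$ is one on which the algorithm succeeds with probability at least $1/2$. On any fixed array, each Latin box is output with probability at most $1/\prod_ia_i$. So w.h.p.\ $M$ supports at least $\frac12\prod_ia_i>0$ Latin boxes. This establishes the threshold.

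Now let $p=\omega(\log n/n)$, so that $\delta=o(1)$. By Stirling's formula,
\[
\prod_{i=1}^m a_i=\left(\frac{(1-\delta)p}{e}\right)^{mn}\left(\frac{n!}{(\eps n)!}\right)^n
=\left((1+o(1))\left(\frac1\eps\right)^{\eps/(1-\eps)}\frac{np}{e^2}\right)^{mn},
\]
which gives the lower bound on the count. By Br\'egman's inequality, the expected number of Latin boxes supported by $M$ is at most
\[
p^{mn}\prod_{i=1}^m(d_i!)^{n/d_i}=(1+o(1))^{mn}\prod_{i=1}^m a_i.
\]
W.h.p.\ the number is at most $n$ times its expectation, and the upper bound follows.
\end{proof}

It remains to prove Lemma \ref{lem:matchings}. For a vertex set $S$, let $\partial S$ be the number of edges with exactly one end in $S$. The next inequality says that in a dense regular graph, connected or not, few sets have small $\partial S$.

\begin{lem}\label{lem:cuts}
Every $d$-regular graph $G$ on $N$ vertices satisfies
\[
\sum_{S\subseteq V(G)}N^{-(|S|+2\,\partial S)/(d+1)}\le e.
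\]
\end{lem}

The proof combines two familiar devices: the random ordering from the proof of the Caro--Wei bound (see \cite{AS}), and Karger's description of a cut by the tree edges that cross it \cite{Kar}. Joining vertices to random neighbors is also the basis of the minimum cut algorithms in \cite{GNT,AEGLMN}.

\begin{proof}
Order the vertices uniformly at random, and let $\pi(v)$ be the earliest vertex among $v$ and its neighbors. Call $v$ a \emph{root} if $\pi(v)=v$. Otherwise $\pi(v)$ precedes $v$. Let $Z(S)$ consist of the roots that lie in $S$, together with the non-roots $v$ for which exactly one of $v$ and $\pi(v)$ lies in $S$.

For a fixed ordering, we can recover $S$ from $Z(S)$ by going through the vertices in order. Thus $S\mapsto Z(S)$ permutes the subsets of $V(G)$, and
\[
\sum_S N^{-|Z(S)|}=(1+1/N)^N\le e.
\]
Each $\pi(v)$ is uniformly distributed on $v$ and its $d$ neighbors, so $\E|Z(S)|=(|S|+2\,\partial S)/(d+1)$. Finally, $N^{-\E|Z(S)|}\le\E N^{-|Z(S)|}$ by Jensen's inequality.
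\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matchings}]
Let $U$ and $V$ be the two sides of $G$, let $H=G(p)$, and let $\lambda=(1-\delta)dp$. We claim that with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:hall}
E_H(X,V\setminus Y)\ge\lambda(|X|-|Y|)\qquad\text{for all }X\subseteq U,\ Y\subseteq V.
\end{equation}
Only pairs with $|X|>|Y|$ matter. Fix one, and put $S=X\cup Y$ and $w=E_G(X,V\setminus Y)$. Since $G$ is regular,
\[
w-E_G(U\setminus X,Y)=d(|X|-|Y|).
\]
Hence $w\ge d(|X|-|Y|)\ge d$ and $\partial S=w+E_G(U\setminus X,Y)\le2w$. As $n/d$ and $w/d$ are both at least $1$,
\[
2+\frac{|S|+2\,\partial S}{d+1}\le2+\frac{2n}{d}+\frac{4w}{d}\le\frac{8nw}{d^2}.
\]
If $X,Y$ violate \eqref{eq:hall}, then $H$ keeps fewer than $(1-\delta)pw$ of the $w$ edges between $X$ and $V\setminus Y$. By Chernoff's inequality this has probability at most
\[
\exp(-\delta^2pw/2)\le(2n)^{-8nw/d^2}\le(2n)^{-2}\,(2n)^{-(|S|+2\,\partial S)/(d+1)}.
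\]
Different pairs give different sets $S$, so by Lemma \ref{lem:cuts} these probabilities sum to at most $e/(2n)^2\le n^{-2}$. This proves the claim.

Assume \eqref{eq:hall}. Direct the edges of $H$ from $U$ to $V$ with capacity $1$. Join a source to each vertex of $U$, and each vertex of $V$ to a sink, by arcs of capacity $\lambda$. The cut that puts $X\cup Y$ on the side of the source has capacity
\[
\lambda(n-|X|)+E_H(X,V\setminus Y)+\lambda|Y|\ge\lambda n,
\]
so there is a flow of value $\lambda n$. Its values between $U$ and $V$ form a nonnegative matrix with all row and column sums $\lambda$, which is bounded entrywise by the biadjacency matrix of $H$. The number of perfect matchings of $H$ is at least the permanent of this matrix, and so at least $(\lambda/e)^n$ by the Egorychev--Falikman theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{sec:box}

Fix any $\eps>0$ and let $k=(1+\eps)n$. The \emph{random array process} starts from the all-zero $n\times n\times k$ array and changes its entries to $1$, one at a time, in a uniformly random order.

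\begin{thm}[{\cite[Theorem 4.3]{LS}}]\label{thm:hit}
W.h.p.\ the first array in the random array process that has no empty shaft supports a Latin box.
\end{thm}

We identify the shafts with the edges of $K_{n,n}$ and call the elements of $[k]$ \emph{colors}. From here on $e$ denotes an edge. As in \cite{LS}, we generate the process from independent uniform \emph{labels} $\alpha(e,s)\in[0,1]$, one for each edge $e$ and color $s$. Let $M_p$ have ones at the positions whose label is at most $p$. Then $M_p\sim\cM(n,n,k;p)$, and as $p$ increases $M_p$ runs through the random array process.

\begin{proof}[Proof of Theorem \ref{thm:box}]
By Theorem \ref{thm:hit}, w.h.p.\ $M_p$ supports a Latin box if and only if it has no empty shaft. Now apply \eqref{eq:shaft}.
\end{proof}

For the rest of this section let
\[
p=\frac{2\log n-\log\log n}{k}.
\]
Give each edge $e$ the list $L(e)=\{s:\alpha(e,s)\le p\}$, unless this set is empty, in which case $L(e)$ consists of the one color with the smallest label at $e$. The first array with no empty shaft is $M_{p^*}$, where $p^*=\max_e\min_s\alpha(e,s)$. By \eqref{eq:shaft}, w.h.p.\ $p^*>p$, and then $\alpha(e,s)\le p^*$ whenever $s\in L(e)$. It therefore suffices to show that w.h.p.\ $K_{n,n}$ has a proper edge-coloring from the lists $L(e)$.

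Call the $\eps n$ colors in $[k]\setminus[n]$ \emph{reserve} colors, and let $R(e)$ be the set of reserve colors $s$ with $\alpha(e,s)\le p$. Its size is binomial with mean
\[
\mu=\eps np=(2+o(1))\frac{\eps}{1+\eps}\log n.
\]
An edge is \emph{poor} if $|R(e)|<\mu/2$, and \emph{rich} otherwise. We build the coloring in three stages, and never change a color once it is assigned.
\begin{itemize}
\item Color the poor edges greedily.
\item Color almost all the rich edges at each vertex with colors from $[n]$.
\item Color the remaining edges greedily with reserve colors.
\end{itemize}
The second stage uses the following lemma, which plays the role of \cite[Lemma 4.6]{LS} and is proved in Appendix \ref{app:packing}.

\begin{lem}\label{lem:packing}
Fix $\delta>0$, and let $p=\omega(1/n)$ and $f=o(n)$. Let $G\subseteq K_{n,n}$, and suppose that each edge $e$ of $G$ has a fixed set $F(e)$ of at most $f$ forbidden colors. Put each color of $[n]$ in the list of each edge independently with probability $p$. Then w.h.p., uniformly in $G$ and the sets $F(e)$, there is a proper partial edge-coloring of $G$ from these lists that gives no edge a forbidden color and leaves at most $2\delta n$ edges uncolored at each vertex.
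\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Set
\[
\gamma=\frac{\eps}{5(1+\eps)},\qquad f=4n^{1-\gamma},\qquad\delta=\frac\eps5\exp(-1/\gamma).
\]
Edges are poor independently, each with probability at most $\exp(-\mu/8)\le n^{-\gamma}$. By Chernoff's inequality and a union bound, w.h.p.
\begin{equation}\label{eq:poor}
\text{every vertex meets at most $f/2$ poor edges.}
\end{equation}

\emph{Stage 1.} Go through all the edges in a fixed order. On reaching $e$, let $A(e)$ be the set of colors already given to edges adjacent to $e$. If $e$ is poor and $L(e)\not\subseteq A(e)$, give it the least color of $L(e)\setminus A(e)$.

Let $A$ be a fixed set of at most $f$ colors. If $L(e)\subseteq A$, then either $e$ has a label at most $p$ in $A$ and none outside $A$, or it has no label at most $p$ and its smallest label is in $A$. Since $fp=o(1)$ and $\exp(-kp)=n^{-2}\log n$,
\[
\Pr[L(e)\subseteq A]\le fp\,(1-p)^{k-f}+\frac fk(1-p)^k=O\bigl(n^{-2-\gamma}\log^2n\bigr).
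\]
The set $A(e)$ is determined by the labels of earlier edges, so it is independent of $L(e)$. By a union bound, w.h.p.\ no edge satisfies both $|A(e)|\le f$ and $L(e)\subseteq A(e)$. But \eqref{eq:poor} implies that $|A(e)|\le f$ for every $e$. So w.h.p.\ \eqref{eq:poor} holds and every poor edge is colored.

\emph{Stage 2.} Condition on all the sizes $|R(e)|$ and on all labels of the poor edges. These determine the outcome of Stage 1, which we assume to be as just described. For rich edges $e$, the sets $L(e)\cap[n]$ and $R(e)$ remain mutually independent. The former contains each color of $[n]$ independently with probability $p$, and the latter is a uniformly random set of reserve colors of the prescribed size.

Apply Lemma \ref{lem:packing} to the graph of rich edges and the lists $L(e)\cap[n]$, forbidding at $e$ the colors of the adjacent poor edges. By \eqref{eq:poor} there are at most $f$ of these. W.h.p.\ this extends the coloring so that at most $2\delta n$ edges at each vertex are uncolored. Condition on such an outcome. This does not affect the distribution of the sets $R(e)$.

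\emph{Stage 3.} Go through the uncolored edges in a fixed order, giving each edge $e$ the least color of $R(e)$ that does not yet appear on an adjacent edge. Reserve colors are assigned only in Stages 1 and 3, so at most $f+4\delta n\le5\delta n$ of them are blocked at $e$, and the blocked set is independent of $R(e)$. As $e$ is rich, the probability that all of $R(e)$ is blocked is at most
\[
\left(\frac{5\delta n}{\eps n}\right)^{\mu/2}=\exp(-\mu/8)^{4/\gamma}\le n^{-4}.
\]
There are at most $n^2$ edges, so w.h.p.\ the coloring is completed.
\end{proof}

\appendix

\section{Packing One Color at a Time}\label{app:packing}

Here we prove Lemma \ref{lem:packing}. Each color class will be a random matching that gives every uncolored edge nearly its fair chance of being chosen. Coloring by repeatedly removing such matchings is a method from online edge-coloring; see Cohen, Peng and Wajc \cite{CPW} and Saberi and Wajc \cite{SW}. In our setting the matching can simply be a random class of a K\"onig coloring.

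\begin{lem}\label{lem:fair}
For every $\delta>0$ there is a constant $C$ with the following property. If $G$ is a bipartite graph of maximum degree at most $\Delta$ and $p\Delta\ge C$, then there is a randomized rule for choosing a matching in $G(p)$ under which every edge of $G$ is chosen with probability at least $1/((1+\delta)\Delta)$. The probability is over both $G(p)$ and the rule.
\end{lem}

\begin{proof}
Let $\nu=p\Delta$ and $K=\lceil\nu+\nu^{2/3}\rceil$. Discard the edges of $G(p)$ that have an endpoint of degree greater than $K$ in $G(p)$. Partition the others into $K$ matchings by K\"onig's theorem, and choose one of these uniformly at random.

Given that $e\in G(p)$, the number of other edges of $G(p)$ at either endpoint of $e$ has mean and variance at most $\nu$. By Chebyshev's inequality it is at least $K$ with probability at most $\nu^{-1/3}$. Hence $e$ is chosen with probability at least
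\[
\frac{p\,(1-2\nu^{-1/3})}{K}=\frac1\Delta\cdot\frac{\nu-2\nu^{2/3}}{K},
\]
and the last factor tends to $1$ as $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
Put
\[
N=(1+2\delta)n,\qquad\Delta_s=\frac{N-s}{1+\delta},\qquad q_s=\frac1{N-s+1}.
\]
Note that $\Delta_0\ge n$, that $\Delta_n\le2\delta n$, and that $\Delta_s=\Omega(n)$ for $0\le s\le n$.

We play rounds $s=1,\dots,n$. Let $G_0=G$, and let $G_s$ be the graph of uncolored edges after round $s$. We stop early if some $G_s$ has maximum degree greater than $\Delta_s$. In round $s$, apply Lemma \ref{lem:fair}, with $\Delta=\Delta_{s-1}$, to the graph of edges $e\in G_{s-1}$ with $s\notin F(e)$. The random subgraph consists of those edges whose list contains $s$, information that no earlier round has used. Give color $s$ to the chosen matching. Whatever happened earlier, each $e\in G_{s-1}$ with $s\notin F(e)$ is colored in this round with probability at least $1/((1+\delta)\Delta_{s-1})=q_s$.

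We bound the degrees of $G_s$ by counting tuples of edges, as in \cite{SSSr}. Let $t=\lceil\sqrt n\rceil$, and fix a set $T$ of $t$ edges of $G$ at a vertex $v$. Let $j_i$ be the number of edges of $T$ at which color $i$ is not forbidden. Suppose that round $i$ is played and that $T\subseteq G_{i-1}$. The events that different edges of $T$ receive color $i$ are \emph{disjoint}, so the conditional probability that none of them occurs is at most $1-j_iq_i\le(1-q_i)^{j_i}$. Multiplying over the rounds,
\[
\Pr[\text{round $s$ is played and }T\subseteq G_s]
\le\prod_{e\in T}\ \prod_{i\in[s]\setminus F(e)}(1-q_i)
\le\left((1+o(1))\frac{N-s}{N}\right)^t.
\]
For the last inequality, the product $\prod_{i\le s}(1-q_i)$ telescopes to $(N-s)/N$, and omitting at most $f$ of its factors multiplies it by at most $(1-1/(2\delta n))^{-f}=1+o(1)$.

There are at most $n^t$ ordered $t$-tuples of distinct edges of $G$ at $v$. If $v$ has degree greater than $\Delta_s$ in $G_s$, then at least $(\Delta_s-t)^t$ of them lie in $G_s$. By Markov's inequality, the probability that round $s$ is played and this happens is at most
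\[
\left((1+o(1))\frac{n(N-s)}{N(\Delta_s-t)}\right)^t
=\left((1+o(1))\frac{1+\delta}{1+2\delta}\right)^t=\exp\bigl(-\Omega(\sqrt n)\bigr).
\]
A union bound over the $2n^2$ pairs $(v,s)$ shows that w.h.p.\ all $n$ rounds are played and $G_n$ has maximum degree at most $\Delta_n\le2\delta n$.
\end{proof}

\end{document}
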